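\documentclass[a4paper,10pt]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Orthogonal invariants over $\F_2$]
{A short calculation of the invariant rings of orthogonal groups over $\F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kropholler, Mohseni Rajaei and Segal
which presents the invariant ring of the orthogonal group of a non-singular
quadratic form over $\F_2$ as a complete intersection. In odd dimension,
generators and relations are found by differentiating the equation defining
the Dickson invariants and then taking square roots. The two even dimensional
cases follow together by restriction to a hyperplane.
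\end{abstract}

\maketitle
\tableofcontents

\section{Strategy for recognizing a ring of invariants}

For each group we shall write down a complete intersection which maps to the
ring of invariants. The following standard test then shows that the map is an
isomorphism.

\begin{proposition}\label{test}
Let a finite group $G$ act faithfully and linearly on a polynomial ring $S$
over $\F_2$. Let $R=\F_2[y_1,\dots,y_\ell]/(r_1,\dots,r_m)$, where the $y_j$
have positive degrees, the $r_i$ form a homogeneous regular sequence, and
$\ell-m=\dim S$. A graded homomorphism $R\to S^G$ is an isomorphism provided
that
\begin{enumerate}
\item[(a)] $S$ is integral over the image of $R$;
\item[(b)] $\prod\deg y_j\big/\prod\deg r_i=|G|$;
\item[(c)] there are two $m\times m$ minors of $(\partial r_i/\partial y_j)$
whose common zero set in $\operatorname{Spec}R$ is empty or has codimension
at least two.
\end{enumerate}
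\end{proposition}

\begin{proof}
The ring $R$ is Cohen--Macaulay, and by (c) and the Jacobian criterion it is
regular in codimension one. By Serre's criterion \cite[Theorem 23.8]{mats} it
is normal. Being connected graded, it is therefore an integrally closed
domain. By (a) its image has the same dimension as $R$, so the map is
injective. The rank of $S$ over $R$ is the value at $t=1$ of the ratio of
their Hilbert series, which is the number in (b). Hence $R$ and $S^G$ have
the same field of fractions. As $S^G$ is integral over $R$, the two rings
coincide.
\end{proof}

\section{Introduction}

Kropholler, Mohseni Rajaei and Segal \cite{kms} found presentations for the
invariant rings of $O_{2n+1}(\F_2)$, $O^-_{2n}(\F_2)$ and $O^+_{2n}(\F_2)$.
Their proof starts from the Carlisle--Kropholler theorem on symplectic
invariants. It proceeds through a long analysis of certain Chern polynomials,
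involving determinants over $\mathbb Z$, their factorization modulo $2$, two
recursively defined families of polynomials, and Steenrod operations.

We obtain the same presentations without that analysis. Three observations
make this possible.
\begin{itemize}
\item One differentiation shows that each Dickson invariant is a square plus
a polynomial in the obvious invariants $\xi_i$ (Lemma \ref{root}). The square
roots satisfy linear relations to which Proposition \ref{test} applies
directly.
\item Once the odd dimensional ring is known, degrees and two restrictions
tell us all we need about the Chern polynomials.
\item In even dimension one Jacobian minor is the product of a single orbit
of linear forms. Any non-zero minor of smaller degree is prime to it, so a
second minor need not be calculated.
\end{itemize}
We assume only textbook commutative algebra and the classical facts listed in
\S\ref{defs}. Neither the Carlisle--Kropholler theorem nor any result of
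\cite{kms} is assumed. The ideas taken from earlier work are set out in
\S\ref{earlier}.

\section{Definitions}\label{defs}

Let $V=\F_2^{2n+1}$ and $S=S(V^*)=\F_2[x_0,\dots,x_{2n}]$, and let $O(V)$ be
the group preserving
$$\xi_0=x_0^2+x_1x_2+\dots+x_{2n-1}x_{2n}.$$
The polarization of $\xi_0$ induces a symplectic form $b$ on the quotient $U$
of $V$ which has coordinates $x_1,\dots,x_{2n}$. Divide the linear forms
$x=x_0+\sum_{k\ge1}a_kx_k$ into two sets $A_+$ and $A_-$, according as the
Arf invariant $\sum a_{2k-1}a_{2k}$ of $\xi_0+x^2$ is $0$ or $1$. Then
$|A_\pm|=2^{2n-1}\pm2^{n-1}$. For $n\ge1$ put
$$x_+=x_0,\qquad x_-=x_0+x_1+x_2,\qquad \xi_\pm=\xi_0+x_\pm^2.$$
The forms $\xi_\pm$ represent the two types of non-singular quadratic form on
$U$, and $O^\pm$ denote their orthogonal groups. We identify $S/(x_\pm)$ with
$S(U^*)$. Then $\xi_0$ becomes $\xi_\pm$, and $A_-$ becomes the set of
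$x\in U^*$ for which $\xi_\pm+x^2$ has $-$type.

We use the following facts about these groups \cite{taylor}.
\begin{itemize}
\item $O(V)\cong Sp(U)$ has order $2^{n^2}\prod_{i=1}^n(4^i-1)$. It is
transitive on $U^*\smallsetminus\{0\}$, on $A_+$ and on $A_-$.
\item The stabilizer of $x_\pm$ is $O^\pm$, so $|O^\pm|=|O(V)|/|A_\pm|$.
\item $O^\pm$ is transitive on the $|A_\pm|-1$ non-zero vectors $u\in U$ with
$\xi_\pm(u)=0$.
\end{itemize}

Put $v_i=(x_1^{2^i},\dots,x_{2n}^{2^i})\in S\otimes U$, and for $i\ge1$ put
$\xi_i=b(v_0,v_i)$. This is the invariant $Sq^{2^{i-1}}\cdots Sq^1\xi_0$, of
degree $2^i+1$. The elements $b_{ij}=b(v_i,v_j)$ are given by
$$b_{ii}=0,\qquad b_{ij}=b_{ji}=\xi_{j-i}^{2^i}\quad(i<j).$$
The Dickson invariants $c_j$, of degree $2^{2n}-2^j$, are defined by
$$D(t)=\prod_{x\in U^*}(t+x)=\sum_{j=0}^{2n}c_jt^{2^j}.$$
Thus $c_{2n}=1$, and $c_0$ is the product of the non-zero elements of $U^*$.
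One has \cite[\S8.1]{benson}
\begin{equation}\label{dickson}
\sum_{j=0}^{2n}c_jv_j=0,\qquad
\det(v_0,\dots,\widehat{v_j},\dots,v_{2n})=c_0c_j.
\end{equation}
A derivation $\partial$ of the field of fractions of $S$ kills $v_i$ for
$i\ge1$, and satisfies
\begin{equation}\label{deriv}
\partial\xi_i=b(v_i,\partial v_0)\qquad(i\ge0).
\end{equation}
So, with respect to $x_1,\dots,x_{2n}$, the Jacobian of
$\xi_0,\dots,\xi_{2n-1}$ is $c_0$ and that of $\xi_1,\dots,\xi_{2n}$ is
$c_0^2$.

Let $\Xi_m$ be the abstract graded polynomial ring $\F_2[\xi_0,\dots,\xi_m]$.
The first Jacobian is unchanged when $\xi_\pm$ replaces $\xi_0$, so
{\em $\Xi_{2n-1}$ embeds in $S/(x_\pm)$}. The second, together with the fact
that only $\xi_0$ involves $x_0$, shows that {\em $\Xi_{2n}$ embeds in $S$}.
We write $I_k$ for the prime ideal $(\xi_0,\dots,\xi_{k-1})$ of $\Xi_{2n-1}$.

Let $\Lambda_{2n,j}\in\Xi_{2n}$ be the Pfaffian of $(b_{ik})_{0\le i,k\le2n}$
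with row and column $j$ deleted. In particular
$\Lambda_{2n}:=\Lambda_{2n,2n}\in\Xi_{2n-1}$ is the Pfaffian of
$B=(b_{ik})_{0\le i,k<2n}$. These are Gram matrices, so (\ref{dickson}) gives
$$\Lambda_{2n,j}=c_0c_j\quad\text{and}\quad\Lambda_{2n}=c_0\quad\text{in }S.$$

The Chern polynomials are $P_\pm(t)=\prod_{x\in A_\pm}(t+x)$. For
$n\le j\le2n$, let $d_j\in S^{O(V)}$ be the coefficient of $P_-(t)$ which has
degree $2^{2n-1}-2^{j-1}$ in $S$. Thus $d_n=P_-(0)$ and $d_{2n}=1$.

Finally, a prime indicates that $n$ has been replaced by $n-1$, as in
$S'=\F_2[x_0,\dots,x_{2n-2}]$. Setting $x_{2n}=0$ carries the value in $S$ of
any polynomial in the $\xi$'s to its value in $S'$.

\section{Statement of Results}\label{results}

As in \cite{kms}, the results are stated for $n\ge2$. (For $n=1$ the groups
are $GL_2(\F_2)$ and two symmetric groups permuting a basis, and the
invariant rings are polynomial.) Let $T^*=\Xi_{2n-1}[d_n,\dots,d_{2n-1}]$ be
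an abstract graded polynomial ring on $3n$ generators. It maps to $S$, and
hence to $S/(x_\pm)=S(U^*)$. We consider homogeneous elements of the shape
\begin{equation}\label{shape}
r_i=\xi_{2n-i}^{2^{i-1}}+\sum_{j=n}^{2n-1}m_{ij}d_j+g_i,
\qquad m_{ij}\in\Xi_{2n-1},\quad g_i\in I_{2n-i},
\end{equation}
for $1\le i\le n$. The degree of $m_{ij}$ is $2^{i-1}+2^{j-1}$, so in fact
$m_{ij}\in\Xi_{2n-2}$.

\begin{theorem}\label{odd}
There are $r_1,\dots,r_{n-1}$ of the shape {\rm(\ref{shape})} such that
$$S^{O(V)}=T^*/(r_1,\dots,r_{n-1}).$$
These relations, followed by $\xi_0,\dots,\xi_n,d_n,\dots,d_{2n-1}$, form a
regular sequence in $T^*$.
\end{theorem}

\begin{theorem}\label{even}
There is a further element $r_n$ of the shape {\rm(\ref{shape})} such that
$$S(U^*)^{O^-}=T^*/(r_1,\dots,r_{n-1},d_n),\qquad
S(U^*)^{O^+}=T^*/(r_1,\dots,r_n).$$
The relations form a regular sequence in $T^*$ when followed by
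$\xi_0,\dots,\xi_n,d_{n+1},\dots,d_{2n-1}$ in the first case, and by
$\xi_0,\dots,\xi_{n-1},d_n,\dots,d_{2n-1}$ in the second.
\end{theorem}

\begin{theorem}\label{dets}
Let $\mathbf M$ be the $n\times n$ matrix $(m_{ij})$. Delete its last row,
and then delete the last column to obtain $\mathbf S$, or the first column to
obtain $\mathbf T$. Then $\det\mathbf S=\Lambda_{2n-2}$, and in $S'$ we have
$$\det\mathbf T=c_0'P'_-(0)^2,\qquad\det\mathbf M=c_0'P'_+(0)^2.$$
\end{theorem}

Since $\Xi_{2n-2}$ embeds in $S'$, the last two equations determine
$\det\mathbf T$ and $\det\mathbf M$. They are the polynomials called
$\Omega^-_{2n-2}(\xi_0)$ and $\Omega^+_{2n-2}(\xi_0)$ in \cite{kms}.

By homogeneity $r_i$ is monic in $\xi_{2n-i}$, and by regularity it does not
follow from the other relations. Using $r_1$ to eliminate $\xi_{2n-1}$ gives
the presentations in Theorems 6.1, 6.4 and 6.7 of \cite{kms}.

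\begin{corollary}
The three invariant rings are complete intersections. They are generated by
$\xi_0,\dots,\xi_{2n-2},d_n,\dots,d_{2n-1}$, with $d_n$ omitted for $O^-$.
There is one relation in each degree $2^{2n-1}+2^j$, where $1\le j\le n-2$
for $O(V)$ and $O^-$, and $1\le j\le n-1$ for $O^+$.
\end{corollary}

For $O^-$ there are $3n-2$ generators and $2n$ parameters. Both counts are
misprinted as one larger in the arXiv version of \cite{kms}, whose numbering
we follow.

\section{Connection with earlier work}\label{earlier}

The theorems above belong to \cite{kms}. From that paper we also take the
plan of extracting square roots of the symplectic relations, the triangular
pattern behind the regular sequence and the two minors in \S\ref{oddsec}, the
restriction to an isotropic subspace, and the description of
$\Omega^\pm_{2n-2}$ as a product of linear forms. There the minors are used
to establish unique factorization. Here they go into the Jacobian criterion.

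Lemma \ref{half}, and its proof by induction on $n$, go back to Carlisle and
Kropholler; see \cite[\S8.3]{benson}. It is the only part of their work that
we need, and we prove it in full.

The closest later work is that of Campbell, Shank and Wehlau \cite{csw}, who
treat odd dimension over fields of order $2^s>2$. The idea of defining
generators as square roots of corrected Dickson invariants appears there.
They find the first correction by identifying non-square terms monomial by
monomial, and the others by Steenrod operations. Lemma \ref{root} replaces
both steps. The operator in its proof is the characteristic $2$ case of the
projector used in Cartier descent \cite[\S5]{katz}.

\section{How to remove half of the Dickson invariants}

In this section $n\ge1$.

\begin{lemma}\label{kernel}
The kernel of $\Xi_{2n-1}\to S'$ is generated by $\Lambda_{2n}$.
\end{lemma}

\begin{proof}
The kernel is a prime of height at most one, because $\Xi_{2n-2}$ embeds in
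$S'$. It contains $\Lambda_{2n}$, because $x_{2n}$ divides $c_0$. Finally
$\Lambda_{2n}$ is irreducible, because $\Xi_{2n-1}\subseteq S^{O(V)}$ and
$O(V)$ is transitive on the linear factors of $c_0$.
\end{proof}

\begin{lemma}\label{half}
For $0\le k<n$ there are homogeneous $\kappa_{kj},E_k\in\Xi_{2n-1}$ with
$$c_k=\sum_{j=2n-k}^{2n-1}\kappa_{kj}^2c_j+E_k.$$
\end{lemma}

\begin{proof}
For $k=0$ take $E_0=\Lambda_{2n}$. Let $k\ge1$. By induction on $n$ we have
the formula for $c'_{k-1}$. Since $c'_{2n-2}=1$, it can be written as
$$\sum_{j=1}^{2n-1}a_jc'_{j-1}=0,\qquad a_j\in\Xi_{2n-3},$$
where $a_k=1$ and $a_j=0$ for all other $j<2n-k$. Multiplying by $c_0'$ gives
$\sum a_j\Lambda_{2n-2,j-1}=0$ in $S'$, and hence in $\Xi_{2n-2}$.

The variable $\xi_{2n}$ enters the Pfaffian $\Lambda_{2n,j}$ only through
$b_{0,2n}$. As $b_{i+1,l+1}=b_{il}^2$, its coefficient is
$\Lambda_{2n-2,j-1}^2$ for $0<j<2n$. Therefore
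$g=\sum a_j^2\Lambda_{2n,j}$ lies in $\Xi_{2n-1}$. The value of $g$ in $S$ is
$c_0\sum a_j^2c_j$, which vanishes when $x_{2n}=0$. By Lemma \ref{kernel},
$\sum a_j^2c_j=g/\Lambda_{2n}$ lies in $\Xi_{2n-1}$, as required.
\end{proof}

\section{How to take square roots}

\begin{lemma}\label{root}\
\begin{enumerate}
\item[(i)] An element of $\Xi_{2n-1}$ which is a square in $S$ is a square in
$\Xi_{2n-1}$.
\item[(ii)] For $n\le j<2n$ there are homogeneous $e_j\in S^{O(V)}$ and
$F_j\in\Xi_{2n-1}$ with $$c_j=e_j^2+F_j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the derivations of the field of fractions of $S$ which kill $x_0$.
Since the Jacobian of $\xi_0,\dots,\xi_{2n-1}$ is non-zero, they have a basis
$\partial_0,\dots,\partial_{2n-1}$ restricting to the partial derivatives
$\partial/\partial\xi_i$ on $\Xi_{2n-1}$. Each $\partial_i$ kills squares,
and this proves (i). The derivations $[\partial_i,\partial_k]$ and
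$\partial_i^2$ kill $x_0,\xi_0,\dots,\xi_{2n-1}$, so they are zero.

Applying $\partial_k$ to the first equation of (\ref{dickson}) gives
$\sum_{j<2n}(\partial_kc_j)v_j=c_0\,\partial_kv_0$. Pair this with $v_i$ and
use (\ref{deriv}):
$$\sum_{j<2n}b_{ij}\,\partial_kc_j=c_0\,\partial_k\xi_i\qquad(0\le i,k<2n).$$
So the matrix $(\partial_kc_j)$ is $\Lambda_{2n}B^{-1}$. This is the Pfaffian
adjugate of $B$, whose entries are zero or Pfaffians of submatrices of $B$.
Hence every $\partial_kc_j$ lies in $\Xi_{2n-1}$.

Now put
$$f=(1+\xi_0\partial_0)\cdots(1+\xi_{2n-1}\partial_{2n-1})\,c_j.$$
Expanding the product shows that $f=c_j+F_j$, with $F_j\in\Xi_{2n-1}$
homogeneous of the same degree as $c_j$. The factors commute and
$\partial_i(1+\xi_i\partial_i)=0$, so every $\partial_i$ kills $f$. Thus
$\partial f/\partial x_k=0$ for $k\ge1$. The same holds for $k=0$, since
$x_0$ enters $f$ only through $x_0^2$. Therefore $f=e_j^2$ for some
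$e_j\in S$, and $e_j$ is invariant because its square is.
\end{proof}

Put $e_{2n}=1$. Notice that $e_j$ and $d_j$ have the same degree.

\begin{lemma}\label{relations}
For $1\le i<n$ there is a homogeneous relation
$\sum_{j=n}^{2n}\mu_{ij}e_j=0$ in $S$, with $\mu_{ij}\in\Xi_{2n-1}$ and
\begin{equation}\label{triangle}
\mu_{ij}\equiv\xi_{j-i}^{2^{i-1}}\pmod{I_{j-i}}.
\end{equation}
\end{lemma}

\begin{proof}
Pairing (\ref{dickson}) with $v_i$ gives $\sum_jb_{ij}c_j=0$. Since $i\ge1$,
each $b_{ij}$ with $j\ge1$ is a square. Substitute first for
$c_0,\dots,c_{n-1}$ from Lemma \ref{half}, and then for $c_n,\dots,c_{2n-1}$
from Lemma \ref{root}(ii). The result is
\begin{equation}\label{square}
\Bigl(\sum_{j=n}^{2n-1}\mu_{ij}e_j\Bigr)^2
=\xi_{2n-i}^{2^i}+\sum_{k=0}^{n-1}b_{ik}E_k+\sum_{j=n}^{2n-1}\mu_{ij}^2F_j,
\end{equation}
where
$$\mu_{ij}=\sqrt{b_{ij}}+\sum_{k=2n-j}^{n-1}\kappa_{kj}\sqrt{b_{ik}}
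\qquad(n\le j<2n).$$
By Lemma \ref{root}(i), the right side of (\ref{square}) is the square of
some $\mu_{i,2n}\in\Xi_{2n-1}$. This gives the relation.

If $2n-j\le k<n$ then $|i-k|<j-i$, because $k<j$ and $2i<2n\le j+k$. This
proves (\ref{triangle}) for $j<2n$. It then shows that both sums on the right
of (\ref{square}) lie in the prime ideal $I_{2n-i}$, which proves
(\ref{triangle}) for $j=2n$.
\end{proof}

\section{Two restrictions of the Chern polynomials}

Let $n\ge1$ and put $\eta=D'(x_{2n-1})$. This element has degree $2^{2n-2}$
and is transcendental over $S'$.

\begin{lemma}\label{restrict}\
\begin{enumerate}
\item[(i)] Setting $x_{2n}=0$ sends $P_\pm(t)$ to
$P'_\pm(t)^2\bigl(\eta+D'(t+x_0)\bigr)$. In particular, for $n\le j<2n$ it
sends $d_j$ into $(d'_{j-1})^2\eta+S'$.
\item[(ii)] On the subspace $W$ given by $x_0=x_2=x_4=\dots=x_{2n}=0$, every
$\xi_i$ restricts to the zero polynomial and no $d_j$ does.
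\end{enumerate}
\end{lemma}

\begin{proof}
(i) The forms in $A_\pm$ with $a_{2n-1}=0$ restrict to the members of
$A'_\pm$, each occurring twice. Those with $a_{2n-1}=1$ restrict to the
members of $x_0+x_{2n-1}+(U')^*$, each occurring once, since the type
determines $a_{2n}$. So the restriction is
$P'_\pm(t)^2D'(t+x_0+x_{2n-1})$, and $D'$ is additive.

(ii) The claim about $\xi_i$ is clear. The forms in $A_-$ restrict to the
non-zero members of $W^*$, each occurring $2^{n-1}$ times. So $d_j$ restricts
to the $2^{n-1}$th power of the Dickson invariant of $W$ of degree
$2^n-2^{j-n}$, which is non-zero.
\end{proof}

\section{The invariants of $O(V)$}\label{oddsec}

From now on $n\ge2$.

\begin{proof}[Proof of Theorem \ref{odd}]
We first find a presentation using the $e_j$. Take variables
$y_n,\dots,y_{2n-1}$ with $\deg y_j=2^{j-1}(2^{2n-j}-1)$, put $y_{2n}=1$, and
let
$$R=\Xi_{2n-1}[y_n,\dots,y_{2n-1}]/(r_1,\dots,r_{n-1}),\qquad
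r_i=\sum_{j=n}^{2n}\mu_{ij}y_j.$$
By Lemma \ref{relations}, $y_j\mapsto e_j$ defines a map $R\to S^{O(V)}$.

Suppose that $\xi_0,\dots,\xi_n,y_n,\dots,y_{2n-1}$ vanish at a point. By
(\ref{triangle}), the equations $r_{n-1}=0,\dots,r_1=0$ then force
$\xi_{n+1},\dots,\xi_{2n-1}$ to vanish in turn. So these $2n+1$ elements and
the $n-1$ relations form a homogeneous system of parameters of the polynomial
ring, and hence a regular sequence in any order. We now check the conditions
of Proposition \ref{test}.

(a) The image of $R$ contains every $c_j$, by Lemmas \ref{root} and
\ref{half}. The variables $x_1,\dots,x_{2n}$ are roots of $D(t)$, and
$x_0^2+\xi_0$ is a polynomial in them.

(b) As $\deg r_i=2^{i-1}\deg\xi_{2n-i}$, the ratio of degrees is
$$\prod_{i=0}^n(2^i+1)\prod_{j=n}^{2n-1}2^{j-1}(2^{2n-j}-1)
\Big/\prod_{i=1}^{n-1}2^{i-1}=2^{n^2}\prod_{i=1}^n(4^i-1).$$

(c) We have $\partial r_i/\partial y_j=\mu_{ij}$. Let $\delta_1$ be the minor
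on columns $n,\dots,2n-2$, and $\delta_2$ the minor on columns
$n+1,\dots,2n-1$. By (\ref{triangle}) the two submatrices are triangular
modulo $I_{n-1}$ and $I_n$ respectively, and
$$\delta_1\equiv\xi_{n-1}^{2^{n-1}-1}\pmod{I_{n-1}},\qquad
\delta_2\equiv\xi_n^{2^{n-1}-1}\pmod{I_n}.$$
So $\delta_1,\delta_2$ can replace $\xi_{n-1},\xi_n$ in the system of
parameters, and their common zero set in $\operatorname{Spec}R$ has
codimension two.

Thus $R=S^{O(V)}$. It remains to exchange the $e_j$ for the $d_j$. A product
of two of $e_n,\dots,e_{2n-1}$ has degree at least $2^{2n-1}>\deg d_j$. Hence
$d_j$ is a $\Xi_{2n-1}$-linear combination of $e_j,\dots,e_{2n}$, in which
the coefficient of $e_j$ is a scalar and the others have positive degree. By
Lemma \ref{restrict}(ii) the scalar is $1$. Inverting this triangular
substitution gives
$$e_j=d_j+\sum_{k=j+1}^{2n}J_{jk}d_k,\qquad J_{jk}\in\Xi_{2n-1}.$$
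We use these formulae to identify $\Xi_{2n-1}[y_n,\dots,y_{2n-1}]$ with
$T^*$. Since $\mu_{ij}\in I_{2n-i}$ for $j<2n$, each $r_i$ takes the shape
(\ref{shape}). The argument for the regular sequence therefore applies with
$d_j$ in place of $y_j$.
\end{proof}

The explicit formula for the relations in \cite[Theorem 6.1]{kms} can be read
off as well. Put $\mathbf K=(\kappa_{kj}^2)$, $\mathbf E=(E_k)$ and
$\mathbf F=(F_j+J_{j,2n}^2)$, and let $\mathbf L$ and $\mathbf R$ be the left
and right halves of rows $1,\dots,n-1$ of $B$. Then (\ref{square}) says that
the column $(g_i)$ is the entrywise square root of
$\mathbf{LE}+(\mathbf{LK}+\mathbf R)\mathbf F$.

\section{The invariants for $O^-$ and $O^+$}

In both cases the extra relation will be $P_\pm(0)=0$. We know that
$P_-(0)=d_n$, so only $P_+(0)$ needs attention.

\begin{lemma}\label{plus}
$P_+(0)$ is the image of an element $r_n\in T^*$ of the shape
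{\rm(\ref{shape})}.
\end{lemma}

\begin{proof}
The invariant $P_+(0)$ has degree $2^{2n-1}+2^{n-1}$. By Theorem \ref{odd}
and a comparison of degrees,
$$P_+(0)=a\,d_{2n-1}^2+\varepsilon\,d_{2n-1}d_{2n-2}
+\sum_{j=n}^{2n-1}m_{nj}d_j+h,$$
where $a,m_{nj},h\in\Xi_{2n-1}$ are homogeneous, $\deg a=2^{n-1}$, and the
scalar $\varepsilon$ is zero unless $n=2$. Set $x_{2n}=0$ and compare
coefficients of $\eta^2$. By Lemma \ref{restrict}(i) we get
$a=\varepsilon(d'_{2n-3})^2$ in $S'$. When $n=2$, $a$ is $0$ or $\xi_0$,
while $(d_1')^2=(x_0+x_1+x_2)^2$ is neither. So $\varepsilon=0$ in all cases,
and $a=0$ because $a$ lies in $\Xi_{2n-2}$, which embeds in $S'$.

We must show that $h\equiv\xi_n^{2^{n-1}}$ modulo $I_n$. If a monomial in
$\xi_n,\dots,\xi_{2n-1}$ has degree $2^{n-1}(2^n+1)$, then its number of
factors is congruent to $2^{n-1}$ modulo $2^n$. Each factor has degree at
least $2^n+1$, so the monomial is $\xi_n^{2^{n-1}}$. It is therefore enough
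to show that $h\notin I_n$.

The $2n$ forms $\xi_0,\dots,\xi_{n-1},d_n,\dots,d_{2n-1}$ have a common zero
$p\ne0$ in $V\otimes\overline{\F}_2$. Together with $\xi_n$ they form a
system of parameters, so $\xi_n(p)\ne0$. Modulo $I_n$, the two diagonal
$n\times n$ blocks of $B$ vanish and the other two are triangular, whence
$c_0(p)=\xi_n(p)^{2^n-1}\ne0$. Thus no non-zero member of $U^*$ vanishes at
$p$, and so at most one member of $A_+\cup A_-=x_0+U^*$ does. A member of
$A_-$ vanishes there, since $d_n(p)=0$. Hence $P_+(0)$ is non-zero at $p$,
and its value is $h(p)$.
\end{proof}

Put $r_+=r_n$ and $r_-=d_n$. Let $\mathbf M_\pm$ be the $n\times n$ matrix of
coefficients of $d_n,\dots,d_{2n-1}$ in $r_1,\dots,r_{n-1},r_\pm$, and let
$\Delta_\pm\in\Xi_{2n-2}$ be its determinant. Then $\Delta_+=\det\mathbf M$
and $\Delta_-=\det\mathbf T$.

\begin{proof}[Proof of Theorem \ref{dets}]
The values of $r_1,\dots,r_{n-1},r_\pm$ in $S$ are $0,\dots,0,P_\pm(0)$.
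Setting $x_{2n}=0$ and comparing coefficients of $\eta$ gives, in $S'$,
\begin{equation}\label{cramer}
\mathbf M_\pm
\begin{pmatrix}(d'_{n-1})^2\\ \vdots\\ (d'_{2n-3})^2\\ 1\end{pmatrix}
=\begin{pmatrix}0\\ \vdots\\ 0\\ P'_\pm(0)^2\end{pmatrix}.
\end{equation}
In the first $n-1$ rows, set $x_{2n-2}=0$ and compare coefficients of
$(\eta')^2$. This shows that, over $S''$, the matrix $\mathbf S$ kills the
column with entries $(d''_{n-2})^4,\dots,(d''_{2n-4})^4=1$. So
$\det\mathbf S$ vanishes in $S''$.

The change from the $e_j$ to the $d_j$ was unitriangular, so
$\det\mathbf S=\delta_1$. This is non-zero of degree
$2^{2n-2}-1=\deg\Lambda_{2n-2}$, and in particular lies in $\Xi_{2n-3}$.
Lemma \ref{kernel}, with $n-1$ in place of $n$, gives
$\det\mathbf S=\Lambda_{2n-2}$. Cramer's rule for the last entry in
(\ref{cramer}) now gives $\Delta_\pm=c_0'P'_\pm(0)^2$ in $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
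For $O^-$, the regular sequence is that of Theorem \ref{odd} in another
order. For $O^+$, the shape (\ref{shape}) allows $r_n$ to replace $\xi_n$ in
that system of parameters. Put
$$R_\pm=T^*/(r_1,\dots,r_{n-1},r_\pm)=S^{O(V)}/(P_\pm(0)).$$
Reduction modulo $x_\pm$ maps $R_\pm$ to $S(U^*)^{O^\pm}$. The map is
injective, since an invariant of $O(V)$ which is divisible by $x_\pm$ is
divisible by its orbit product $P_\pm(0)$. Condition (a) of Proposition
\ref{test} is inherited from $S^{O(V)}\subseteq S$. Condition (b) holds
because the new relation divides the ratio of degrees by $|A_\pm|$.

For (c) we take $\Delta_\pm$ as the first minor. By Theorem \ref{dets} it is
a non-zero polynomial in the $\xi$'s, of degree
$$2^{2n-2}-1+2|A'_\pm|=|A_\pm|-1.$$
It stays non-zero in $S(U^*)$, where $\Xi_{2n-1}$ embeds. There it is
divisible by $x_{2n}$, because $x_\pm$ divides $P'_\pm(0)$. Now
$x_{2n}=b(u,\cdot)$, where $u$ is the basis vector dual to $x_{2n-1}$, and
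$\xi_\pm(u)=0$. So the $O^\pm$-orbit of $x_{2n}$ has $|A_\pm|-1$ members, and
the invariant $\Delta_\pm$ is their product.

The column of the Jacobian matrix belonging to $\xi_{2n-1}$ is non-zero,
since $\partial r_1/\partial\xi_{2n-1}=1$. As $\mathbf M_\pm$ is invertible
over the field of fractions of $R_\pm$, this column can replace some column
of $\mathbf M_\pm$ to give a second non-zero minor $\Gamma\in R_\pm$. The
degree of $\xi_{2n-1}$ exceeds that of every $d_j$, so
$\deg\Gamma<\deg\Delta_\pm$. Being invariant, $\Gamma$ is therefore divisible
by no member of the orbit of $x_{2n}$.

Thus $\Gamma$ and $\Delta_\pm$ are coprime in $S(U^*)$, and their common zero
set is empty or has codimension two. The same holds in
$\operatorname{Spec}R_\pm$, since $R_\pm\subseteq S(U^*)$ is a finite
extension. Proposition \ref{test} gives $R_\pm=S(U^*)^{O^\pm}$.
\end{proof}

\end{document}
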